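\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\herm}{^{\sf H}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bh}{\mathbf h}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The Bayesian Multi-Source Detection Ratio,\\ One Sensor at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof, from first principles, of the formula of
Couillet and Debbah for the Bayesian detection of $M$ Gaussian sources by $N$
sensors over an unknown Rayleigh channel. The rows of the channel matrix are
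integrated out one after the other. Two linear changes of variables show that
each row contributes the inverse of a scalar first-order differential operator,
and the formula is the partial fraction expansion of the product of these $N$
inverses. The Harish-Chandra--Itzykson--Zuber integral, the Wishart eigenvalue
density and the Andr\'eief identity are not needed. The proof corrects a
constant factor and a sign in the original statement, and also covers the case
of more sources than sensors.
\end{abstract}

\section{Introduction}
A radio that looks for unused spectrum has to tell, from a few samples gathered
on an array of sensors, whether any transmitter is active. It does not know the
propagation channel. The Bayesian treatment of this problem averages the
likelihood over a prior distribution of channels, which leads to an integral
over a space of matrices.

For independent Gaussian channel entries, Couillet and Debbah \cite{CD}
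evaluated this integral, first for one source and then for $M\le N$ sources.
They diagonalize the covariance matrix of the observations, insert the joint
density of Wishart eigenvalues, and average over the eigenvectors by the
Harish-Chandra--Itzykson--Zuber (HCIZ) formula \cite{HC,IZ}. They then let
$N-M$ eigenvalues coalesce and expand the resulting determinant with the help
of a combinatorial lemma.

The same integral is the output density of a block-fading channel with Gaussian
inputs. In that setting, Rusek, Lozano and Jindal \cite{RLJ} and Alfano
{\it et al.}\ \cite{ACNZ} wrote it as a determinant, an identity of Andr\'eief
type taking care of the integral over the eigenvalues. For a channel with fixed
singular values, Onatski \cite{ONA} reduced the average over the eigenvectors
to an $M\times M$ determinant; see also \cite{PMC}. These works shorten the
algebra of \cite{CD}, but they too rest on the HCIZ formula, and the Wishart
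eigenvalue density is still required to reach the detection ratio.

A separate line of research builds random matrices by rank-one steps. The law
of the eigenvalues after such a step appears in Forrester and Rains \cite{FR},
and follows from a change of variables that goes back to Dixon and to Anderson
\cite{AND}. Kuijlaars \cite[Prop.~5.1]{KUI} observed that the step preserves
densities of determinantal form. Recursions of this kind have been applied to
Wishart matrices with unequal variances \cite{DW,FOR}, and the analogous
recursion on principal submatrices \cite{BAR,OLS} gives an elementary proof of
the HCIZ formula \cite{FAR}.

In this work, we run a rank-one recursion on the detection integral itself.
Our Lemma~\ref{le:rank1} is the known rank-one step, in a form dual to that of
\cite{KUI}, and we prove it in full. It does not apply directly, because every
row of the channel interacts with all the others through a matrix inverse. The
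step that we believe to be new is Lemma~\ref{le:sensor}, which removes this
interaction by linear substitutions.

Section~\ref{sec:results} summarizes the results and Section~\ref{sec:model}
fixes the model. The theorems are stated and proved in
Section~\ref{sec:sigdet}. Section~\ref{sec:discussion} compares statement and
proof with the earlier ones, and Section~\ref{sec:conclusion} concludes.

{\it Notations}: Vectors and matrices are set in bold, $(\cdot)\herm$ is the
conjugate transpose, and $\|\cdot\|$ is the Euclidean or spectral norm. We
write $\bA\succeq\bI$ when $\bA-\bI$ is Hermitian nonnegative definite. The
Vandermonde determinant is $\Delta(z)=\det[z_j^{k-1}]=\prod_{i<j}(z_j-z_i)$.
The set of permutations of $\{1,\ldots,M\}$ is $\mathcal P(M)$, and
$\sgn(\mathbf b)=\pm1$ is the signature. On $\mathbb C^M$, the symbols $d\bh$,
$d\bu$, $d\bv$ stand for Lebesgue measure {\it divided by} $\pi^M$.

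\section{Main Results}
\label{sec:results}
Theorem~\ref{th:main} is the main result of \cite{CD}, that is, Theorem~2
there, of which Theorem~1 there is the case $M=1$. We prove it for all
$M\le N$ and all noise powers, with the exact constant. It is given both as an
$M\times M$ determinant and as the double sum used in \cite{CD}. The formula
printed in \cite{CD} is too small by the factor $\binom NM$ and contains a
misprinted sign; both points are explained in Section~\ref{sec:discussion}.

The proof treats all values of $M$ at once. The integrand is encoded by $M$
functions of one real variable $t$. Integrating out the $i$-th sensor applies
to each of these functions the operator
\begin{equation}
\Bigl(-t^2\frac{d}{dt}-\frac{x_i}{\sigma^2}\Bigr)^{-1},
\end{equation}
where $x_i$ is the $i$-th eigenvalue of the Gram matrix of the observations
and $\sigma^2$ is the noise power. When no sensor is left, what remains is a
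Wronskian, whose entries are computed by partial fractions. The same Wronskian
gives the ratio for $M>N$, stated in Theorem~\ref{th:more}.

\section{Signal Model}
\label{sec:model}
The model is that of \cite{CD}. There are $M$ sources, $N$ sensors and $L$
sampling instants, and the noise power $\sigma^2>0$ is known. The observation
$\bY\in\mathbb C^{N\times L}$ follows one of the two hypotheses
\begin{itemize}
\item $\mathcal H_0$: $\bY=\sigma\boldsymbol\Theta$,
\item $\mathcal H_1$: $\bY=\bH\mathbf S+\sigma\boldsymbol\Theta$.
\end{itemize}
The entries of the channel $\bH\in\mathbb C^{N\times M}$ are
$\mathcal{CN}(0,1/M)$, those of the signal $\mathbf S\in\mathbb C^{M\times L}$
and of the noise $\boldsymbol\Theta\in\mathbb C^{N\times L}$ are
$\mathcal{CN}(0,1)$, and all are independent. For equally likely hypotheses,
the posterior odds are
\begin{equation}
C(\bY)=\frac{P_{\bY|\mathcal H_1}(\bY)}{P_{\bY|\mathcal H_0}(\bY)}.
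\end{equation}
Let $x_1,\ldots,x_N$ be the eigenvalues of $\bY\bY\herm$. Like those of
\cite{CD}, the closed forms below are written for distinct $x_i$, which is
almost surely the case when $L\ge N$. They extend to repeated eigenvalues by
continuity, and the proof puts no condition on $L$. We abbreviate
\begin{equation}
\alpha=M\sigma^2,\qquad \xi_i=x_i/\sigma^2 .
\end{equation}

\section{Signal Detection}
\label{sec:sigdet}

\subsection{Integral form of the detection ratio}
Put $\bG=\bH/\sigma$ and call its rows $\bh_1\herm,\ldots,\bh_N\herm$. The
vectors $\bh_i\in\mathbb C^M$ are independent, with law
$\alpha^Me^{-\alpha\|\bh\|^2}d\bh$. Set
\begin{equation}
\bB_n=\bI_M+\sum_{i=1}^n\bh_i\bh_i\herm,\qquad 0\le n\le N.
\end{equation}
Under $\mathcal H_1$ and given $\bG$, the columns of $\bY$ are independent
centered Gaussian vectors with covariance $\sigma^2(\bI_N+\bG\bG\herm)$. Since
$\det(\bI_N+\bG\bG\herm)=\det\bB_N$ and
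$(\bI_N+\bG\bG\herm)^{-1}=\bI_N-\bG\bB_N^{-1}\bG\herm$,
\begin{equation}
C(\bY)={\rm E}_{\bG}\Bigl[(\det\bB_N)^{-L}
 \exp\bigl(\sigma^{-2}\tr(\bY\bY\herm\bG\bB_N^{-1}\bG\herm)\bigr)\Bigr].
\end{equation}
Multiplying $\bG$ on the left by a unitary matrix changes neither its law nor
$\bB_N$, so we may replace $\bY\bY\herm$ by $\diag(x_1,\ldots,x_N)$. As
$\sum_i\|\bh_i\|^2=\tr\bB_N-M$, this gives
\begin{equation}
\label{eq:start}
C(\bY)=\alpha^{NM}e^{M\alpha}\int
 \frac{e^{-\alpha\tr\bB_N}}{(\det\bB_N)^{L}}
 \exp\Bigl(\sum_{i=1}^N\xi_i\,\bh_i\herm\bB_N^{-1}\bh_i\Bigr)
 d\bh_1\cdots d\bh_N .
\end{equation}

\subsection{At most as many sources as sensors}
The integral \eqref{eq:start} has the following value.

\begin{theorem}[Couillet and Debbah \cite{CD}]
\label{th:main}
Let $M\le N$. Define $J_k(x,y)=\int_x^{\infty}t^ke^{-t-y/t}dt$ and
\begin{equation}
\psi_k(x)=e^{x/\sigma^2}J_{N-L-2+k}(M\sigma^2,Mx),\qquad
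K=\frac{\sigma^{2M(N+L-M)}M^{M(2L-M+1)/2}e^{M^2\sigma^2}}
       {\prod_{j=1}^{M-1}j!}.
\end{equation}
Then
\begin{align}
C(\bY)&=K\det\left[\sum_{i=1}^N
 \frac{(-x_i)^{j-1}\psi_k(x_i)}{\prod_{l\ne i}(x_i-x_l)}
 \right]_{1\le j,k\le M}\label{eq:det}\\
&=\frac{(-1)^{M(M-1)/2}K}{M!}\sum_{\mathbf a}
 \frac{\sum_{\mathbf b\in\mathcal P(M)}\sgn(\mathbf b)
       \prod_{l=1}^M\psi_{b_l}(x_{a_l})}
      {\prod_{l=1}^M\prod_{j\notin\{a_1,\ldots,a_l\}}(x_{a_l}-x_j)},
 \label{eq:sum}
\end{align}
where $\mathbf a$ runs over the ordered $M$-tuples of distinct elements of
$\{1,\ldots,N\}$. In particular, for $M=1$,
\begin{equation}
C(\bY)=\sigma^{2(N+L-1)}e^{\sigma^2}\sum_{i=1}^N
 \frac{e^{x_i/\sigma^2}J_{N-L-1}(\sigma^2,x_i)}{\prod_{l\ne i}(x_i-x_l)}.
\end{equation}
\end{theorem}

The proof has three steps. The assumption $M\le N$ enters only at the end of
the third.

\subsubsection{A family of matrix functions}
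Let $\mathcal S$ be the space of smooth real functions on $[1,\infty)$ which,
together with all their derivatives, are $O(t^{-p})$ for every $p$. For
$f=(f_1,\ldots,f_M)\in\mathcal S^M$ and an $M\times M$ matrix $\bA\succeq\bI$
with eigenvalues $\lambda_1,\ldots,\lambda_M$, taken in any order, define
\begin{equation}
\label{eq:Phi}
\Phi_f(\bA)=\frac{\det[f_k(\lambda_j)]_{j,k}}{\Delta(\lambda)}
 =\det\bigl[f_k[\lambda_1,\ldots,\lambda_j]\bigr]_{j,k}.
\end{equation}
The last entries are divided differences, and the equality is Newton's
interpolation formula. The second form defines $\Phi_f$ continuously at repeated
eigenvalues as well. In particular,
\begin{equation}
\label{eq:wronsk}
\Phi_f(\bI)=\det\bigl[f_k^{(j-1)}(1)/(j-1)!\bigr]_{j,k}.
\end{equation}
The divided differences are bounded, by the mean value theorem, and if we take
$\lambda_1=\|\bA\|$ the first row is $f_k(\|\bA\|)$. Hence
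\begin{equation}
\label{eq:decay}
\Phi_f(\bA)=O(\|\bA\|^{-p})\quad\text{for every }p.
\end{equation}
Operations on $f$ will be understood componentwise. Note that multiplying $f$
by a scalar function $w$ multiplies $\Phi_f(\bA)$ by $\prod_jw(\lambda_j)$. We
need one further property, proved in the Appendix.

\begin{lemma}
\label{le:rank1}
Let $f\in\mathcal S^M$ and $g(t)=\int_t^\infty f(s)ds$. For every
$\bA\succeq\bI$,
\begin{equation}
\int_{\mathbb C^M}\Phi_f(\bA+\bv\bv\herm)\,d\bv=\Phi_g(\bA).
\end{equation}
\end{lemma}

\subsubsection{Removal of one sensor}
For $f\in\mathcal S^M$, set $Z_0(f)=\Phi_f(\bI)$ and, for $1\le n\le N$,
\begin{equation}
Z_n(f)=\int\frac{\Phi_f(\bB_n)}{(\det\bB_n)^{n+1}}
 \exp\Bigl(\sum_{i=1}^n\xi_i\,\bh_i\herm\bB_n^{-1}\bh_i\Bigr)
 d\bh_1\cdots d\bh_n .
\end{equation}
The quadratic forms in the exponent are nonnegative and satisfy
\begin{equation}
\label{eq:trace}
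\sum_{i=1}^n\bh_i\herm\bB_n^{-1}\bh_i
 =\tr\bigl(\bB_n^{-1}(\bB_n-\bI)\bigr)=M-\tr\bB_n^{-1}.
\end{equation}
They are therefore bounded, and $Z_n(f)$ converges absolutely by
\eqref{eq:decay}. Define the operator $T_\xi:\mathcal S\to\mathcal S$ by
\begin{equation}
(T_\xi\varphi)(t)=e^{\xi/t}\int_t^\infty s^{-2}e^{-\xi/s}\varphi(s)\,ds .
\end{equation}

\begin{lemma}
\label{le:sensor}
For $1\le n\le N$ and $f\in\mathcal S^M$, we have
$Z_n(f)=Z_{n-1}(T_{\xi_n}f)$.
\end{lemma}

\begin{IEEEproof}
With $\bh_n$ fixed, substitute
\begin{equation}
\bh_i=\bP^{1/2}\bu_i\quad(i<n),\qquad\text{where }\bP=\bI+\bh_n\bh_n\herm.
\end{equation}
Then, with the $\bu_i$ fixed, substitute
\begin{equation}
\bh_n=\bA^{-1/2}\bv,\qquad\text{where }\bA=\bI+\sum_{i<n}\bu_i\bu_i\herm .
\end{equation}
We have $\bB_n=\bP^{1/2}\bA\bP^{1/2}$, so $\bB_n$ has the same eigenvalues as
$\bA^{1/2}\bP\bA^{1/2}=\bA+\bv\bv\herm$. Each substitution is linear, and the
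product of their Jacobians is
\begin{equation}
(\det\bP)^{n-1}(\det\bA)^{-1}=(\det\bB_n)^{n-1}(\det\bA)^{-n}.
\end{equation}
The factorization of $\bB_n$ also gives
$\bh_i\herm\bB_n^{-1}\bh_i=\bu_i\herm\bA^{-1}\bu_i$ for $i<n$. These $n-1$
terms add up to $M-\tr\bA^{-1}$, so by \eqref{eq:trace} the remaining one is
$\bh_n\herm\bB_n^{-1}\bh_n=\tr\bA^{-1}-\tr\bB_n^{-1}$. Therefore
\begin{equation}
Z_n(f)=\int\frac{R(\bA)}{(\det\bA)^{n}}
 \exp\Bigl(\sum_{i<n}\xi_i\,\bu_i\herm\bA^{-1}\bu_i\Bigr)
 d\bu_1\cdots d\bu_{n-1},
\end{equation}
where
\begin{equation}
R(\bA)=e^{\xi_n\tr\bA^{-1}}\int_{\mathbb C^M}
 \frac{e^{-\xi_n\tr(\bA+\bv\bv\herm)^{-1}}}{(\det(\bA+\bv\bv\herm))^{2}}\,
 \Phi_f(\bA+\bv\bv\herm)\,d\bv .
\end{equation}
The last integrand is $\Phi_{wf}(\bA+\bv\bv\herm)$ with
$w(s)=s^{-2}e^{-\xi_n/s}$. Lemma~\ref{le:rank1} replaces $wf$ by
$\int_t^\infty wf$, and the factor in front multiplies this function by
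$e^{\xi_n/t}$. Thus $R=\Phi_{T_{\xi_n}f}$.
\end{IEEEproof}

\subsubsection{Partial fractions}
Let $D=-t^2\,d/dt$, which maps $\mathcal S$ into itself. Differentiation shows
that $(D-\xi)T_\xi\varphi=\varphi$. The solutions of $(D-\xi)\varphi=0$ are the
multiples of $e^{\xi/t}$, and only the zero multiple lies in $\mathcal S$.
Hence $T_\xi=(D-\xi)^{-1}$ on $\mathcal S$, and these operators commute.

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Take $f_k(t)=t^{N-L+k}e^{-\alpha t}$. By the Vandermonde formula,
$\Phi_f(\bB)=(\det\bB)^{N-L+1}e^{-\alpha\tr\bB}$, so the integral in
\eqref{eq:start} is $Z_N(f)$. By Lemma~\ref{le:sensor}, applied $N$ times, it
equals $\Phi_F(\bI)$ with $F=T_{\xi_1}\cdots T_{\xi_N}f$. At $t=1$, the
operator $(-D)^{j-1}$ is $(d/dt)^{j-1}$ plus derivatives of lower order. Row
operations in \eqref{eq:wronsk} then give
\begin{equation}
\label{eq:master}
C(\bY)=\frac{\alpha^{NM}e^{M\alpha}}{\prod_{j=1}^{M-1}j!}
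 \det\bigl[((-D)^{j-1}F_k)(1)\bigr]_{1\le j,k\le M}.
\end{equation}
For $j\le N$, Lagrange interpolation reads
$(-z)^{j-1}=\sum_i(-\xi_i)^{j-1}\prod_{l\ne i}\frac{z-\xi_l}{\xi_i-\xi_l}$.
Substituting $D$ for $z$ and applying both sides to $F_k$, we obtain
\begin{equation}
\label{eq:pf}
(-D)^{j-1}F_k=\sum_{i=1}^N
 \frac{(-\xi_i)^{j-1}}{\prod_{l\ne i}(\xi_i-\xi_l)}\,T_{\xi_i}f_k,
 \qquad 1\le j\le N.
\end{equation}
Since $M\le N$, this covers every row of \eqref{eq:master}. Moreover, rescaling
the variable of integration by $\alpha$,
\begin{equation}
(T_{\xi_i}f_k)(1)=e^{\xi_i}\int_1^\infty s^{N-L-2+k}e^{-\alpha s-\xi_i/s}ds
 =\alpha^{L-N+1-k}\psi_k(x_i).
\end{equation}
So entry $(j,k)$ in \eqref{eq:master} is $\sigma^{2(N-j)}\alpha^{L-N+1-k}$
times entry $(j,k)$ in \eqref{eq:det}. This proves \eqref{eq:det}, because
\begin{equation}
\alpha^{NM}\prod_{k=1}^M\alpha^{L-N+1-k}\prod_{j=1}^M\sigma^{2(N-j)}
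 =M^{M(2L-M+1)/2}\sigma^{2M(N+L-M)}.
\end{equation}

To obtain \eqref{eq:sum}, arrange the columns of \eqref{eq:det} in the order
$\mathbf b\in\mathcal P(M)$ and use linearity in each column:
\begin{equation}
C(\bY)=K\sgn(\mathbf b)\sum_{\mathbf a}\det\bigl[(-x_{a_l})^{j-1}\bigr]_{j,l}
 \prod_{l=1}^M\frac{\psi_{b_l}(x_{a_l})}{\prod_{j\ne a_l}(x_{a_l}-x_j)} .
\end{equation}
The determinant here is $(-1)^{M(M-1)/2}\prod_{m<l}(x_{a_l}-x_{a_m})$. It
vanishes if an index is repeated, and otherwise cancels the factors
$j=a_1,\ldots,a_{l-1}$ of the $l$-th denominator. The average over $\mathbf b$
is \eqref{eq:sum}.
\end{IEEEproof}

\subsection{More sources than sensors}
The case $M>N$ is mentioned in \cite{CD} without a formula. It is treated
through the HCIZ integral in \cite{RLJ}, and can also be read off from
\eqref{eq:master}.

\begin{theorem}
\label{th:more}
For $M>N$,
\begin{equation}
C(\bY)=\frac{\alpha^{NM}e^{N\alpha}}{\Delta(\xi)\prod_{j=M-N}^{M-1}j!}
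 \det\left[\int_1^\infty s^{N-L-1}(s-1)^{M-N+k-1}
 e^{-\alpha s+\xi_i(1-1/s)}ds\right]_{1\le i,k\le N}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
The choice $f_k(t)=t^{N-L+1}(t-1)^{k-1}e^{-\alpha t}$ gives the same $\Phi_f$
as before, so \eqref{eq:master} and \eqref{eq:pf} hold for it too. For
$1\le m\le M-N$, row operations allow us to replace the operator in row $N+m$
of \eqref{eq:master} by $(-D)^{m-1}\prod_{i=1}^N(\xi_i-D)$. The entries of this
row become $(-1)^N((-D)^{m-1}f_k)(1)$, which is $0$ for $k>m$ and
$(-1)^N(m-1)!\,e^{-\alpha}$ for $k=m$. Moving these $M-N$ rows to the top
cancels their signs and makes the matrix block triangular. By \eqref{eq:pf},
the other diagonal block is the product of the $N\times N$ matrices
$[(-\xi_i)^{j-1}/\prod_{l\ne i}(\xi_i-\xi_l)]_{j,i}$ and
$[(T_{\xi_i}f_{M-N+k})(1)]_{i,k}$. The first has determinant $1/\Delta(\xi)$,
and the second is the matrix in the statement.
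\end{IEEEproof}

\section{Discussion}
\label{sec:discussion}
Formula \eqref{eq:sum} differs in two places from Theorem~2 in the arXiv text
of \cite{CD}. First, that text has $(N-M)!/N!$ where \eqref{eq:sum} has $1/M!$.
The cause is that the eigenvalue density used there has total mass
$\binom NM^{-1}$ instead of $1$. This is plain for $M=1$, where it is $1/N$
times a Gamma density. For fixed $M$, the factor only rescales the decision
threshold, so the curves of detection rate against false alarm rate are
unaffected. It must be restored when several values of $M$ are averaged or
compared. Second, the sign printed as $(-1)^{\sgn(\mathbf b)+M}$ should be
$(-1)^{M(M-1)/2}\sgn(\mathbf b)$. The example $M=2$ written out in \cite{CD}
agrees with the latter.

The route of \cite{CD,RLJ,ACNZ} has four ingredients: the Wishart eigenvalue
density with its normalizing constant, the HCIZ formula, the limit of that
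formula as $N-M$ eigenvalues merge, and an integration over the other $M$
eigenvalues. If the first three are quoted, the fourth is brief, but the
difficulty then lies in the quoted results. The elementary proof of the HCIZ
formula \cite{FAR} already takes an interlacing lemma and an induction. Here
one such lemma and one induction, both carried out in full, lead to the
detection ratio itself. No integral over the unitary group occurs, and the only
normalizing constant used is that of the Gaussian density.

The method has the same scope as the earlier ones in two respects. It uses the
unitary invariance of the channel prior to reach \eqref{eq:start}, and so does
not cover correlated sensors. It also needs complex data, because the proof of
Lemma~\ref{le:rank1} relies on $v\mapsto|v|^2$ carrying Lebesgue measure on
$\mathbb C$ to a multiple of Lebesgue measure on $(0,\infty)$.

\section{Conclusion}
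\label{sec:conclusion}
The Bayesian multi-source detection ratio can be computed by integrating out
the channel row by row. Each sensor contributes one scalar resolvent, and the
formula of Couillet and Debbah is the partial fraction expansion of their
product. A single argument, which uses only calculus and linear algebra, covers
every number of sources.

\appendix[Proof of Lemma~\ref{le:rank1}]
The change of variables below is the classical one of \cite{AND,FR}. Since
$\|\bA+\bv\bv\herm\|\ge1+\|\bv\|^2$, the bound \eqref{eq:decay} and dominated
convergence show that the integral is continuous in $\bA$, as is $\Phi_g$. By
continuity and unitary invariance, we may take
$\bA=\diag(\lambda_1,\ldots,\lambda_M)$ with $\lambda_1<\cdots<\lambda_M$. Put
$\lambda_{M+1}=\infty$ and $r_j=|v_j|^2$. Integration over the phases of the
$v_j$ turns $d\bv$ into Lebesgue measure $dr$ on $(0,\infty)^M$.

Let $p(z)=\prod_j(z-\lambda_j)$. The characteristic polynomial of
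$\bA+\bv\bv\herm$ is $q(z)=p(z)-\sum_jr_j\prod_{i\ne j}(z-\lambda_i)$, so that
\begin{equation}
\label{eq:r}
r_j=-q(\lambda_j)/p'(\lambda_j).
\end{equation}
When all $r_j>0$, the values $q(\lambda_j)$ alternate in sign and
$q(\lambda_M)<0$. Thus $q$ has one root $\mu_j$ in each interval
$(\lambda_j,\lambda_{j+1})$. Conversely, for any $\mu$ in this box, inserting
$q(z)=\prod_k(z-\mu_k)$ in \eqref{eq:r} gives positive $r_j$. These $r_j$
reproduce $q$, because a monic polynomial of degree $M$ is determined by $M$
values. So \eqref{eq:r} is a smooth bijection from the box onto
$(0,\infty)^M$.

Its derivatives are
$\partial r_j/\partial\mu_k=q_k(\lambda_j)/p'(\lambda_j)$, where
$q_k(z)=\prod_{l\ne k}(z-\mu_l)$. The $q_k$ have degree $M-1$, so
$\det[q_k(z_j)]=c\,\Delta(z)$ with $c$ independent of $z$. At $z=\mu$ this
matrix is diagonal with determinant $\pm\Delta(\mu)^2$, whence
$c=\pm\Delta(\mu)$. As $\prod_jp'(\lambda_j)=\pm\Delta(\lambda)^2$, we find
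$dr=\Delta(\mu)\Delta(\lambda)^{-1}d\mu$. The factor $\Delta(\mu)$ cancels the
denominator in \eqref{eq:Phi}, and each $\mu_j$ then occurs in one row only:
\begin{equation}
\int_{\mathbb C^M}\Phi_f(\bA+\bv\bv\herm)\,d\bv
 =\frac{\det\bigl[\int_{\lambda_j}^{\lambda_{j+1}}f_k(s)ds\bigr]_{j,k}}
       {\Delta(\lambda)}
 =\frac{\det[g_k(\lambda_j)]_{j,k}}{\Delta(\lambda)}=\Phi_g(\bA).
\end{equation}
The middle equality follows by adding to each row all the rows below it.
\hfill$\blacksquare$

\end{document}
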